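\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{\mathbf U}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fU}{\mathfrak U}
\newcommand{\lr}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Monomial bases via shuffles of segments]
{Monomial bases for quantum affine $\mathfrak{sl}_n$\\ via shuffles of segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 16G20}

\begin{abstract}
We give a short proof of the monomial basis theorem of Deng and Du for
quantum affine $\mathfrak{sl}_n$. The matrix coefficients of a monomial on
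tensor space count the ways of splitting the corresponding word into
segments, and a one-line recursion shows that the greedy splitting dominates
all others. This gives a triangular matrix, and a dimension count at $v=1$
completes the proof. Neither Hall algebras nor degenerations of modules are
needed. The same argument gives bases over the local ring at $v=1$ and for
the classical enveloping algebra, with no restriction on the words.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$, let $I=\bbz/n\bbz$, and put
$c_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{i+1,j}$ for $i,j\in I$. The
quantum group $\bU=\bU_v(\widehat{\mathfrak{sl}}_n)$ is the $\bbq(v)$-algebra
generated by $E_i$, $F_i$ and commuting invertible elements $K_i$
($i\in I$), subject to
\begin{equation}\label{rel}
K_iE_j=v^{c_{ij}}E_jK_i,\quad K_iF_j=v^{-c_{ij}}F_jK_i,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v-v^{-1}},
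\end{equation}
to the quantum Serre relations
\begin{equation}\label{serre}
\sum_{a+b=1-c_{ij}}(-1)^a\begin{bmatrix}a+b\\ a\end{bmatrix}_v
E_i^aE_jE_i^b=0\qquad(i\neq j),
\end{equation}
and to the same relations for the $F_i$. Let $\Omega$ be the set of words in
the letters $i\in I$. A word $w=i_1\cdots i_m$ gives monomials
$E_w=E_{i_1}\cdots E_{i_m}$ and $F_w=F_{i_1}\cdots F_{i_m}$. The $E_w$ span a
subalgebra $\bU^+$, and one would like a rule for selecting bases from among
them.

Ringel \cite{R93} found such bases, formed from his condensed words. Deng and
Du \cite{DD} then showed that $\Omega$ splits into classes in such a way that
\emph{every} system of representatives gives a basis. Their classes can be
described as follows. A \emph{segment} is a word
$$[i;l]=i\,(i+1)\cdots(i+l-1)\qquad(i\in I,\ l\geq1),$$
and a \emph{multisegment} is a finite multiset of segments. A multisegment is
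\emph{separated} (or aperiodic) if there is no $l$ for which it contains all
$n$ segments of length $l$. Let $\Pi$ be the set of multisegments and $\Pi^s$
the set of separated ones. For $\pi\in\Pi$, let $\sigma_i\pi$ be obtained by
writing $i$ in front of one longest segment of $\pi$ among those beginning
with $i+1$; if no segment begins with $i+1$, we add the segment $[i;1]$
instead. Define $\wp:\Omega\to\Pi$ by
$$\wp(i_1i_2\cdots i_m)=\sigma_{i_1}\sigma_{i_2}\cdots\sigma_{i_m}\emptyset .$$

Let $R=\bbq[v]_{(v-1)}$ be the ring of rational functions regular at $v=1$,
and let $U^+_R$ be the $R$-span of the $E_w$ in $\bU^+$. Let $\fn$ be the Lie
algebra over $\bbq$ with generators $e_i$ and relations
$(\operatorname{ad}e_i)^{1-c_{ij}}e_j=0$ ($i\neq j$). Monomials $e_w$ in its
enveloping algebra $\fU(\fn)$ are defined like the $E_w$. We shall prove the
following (see \S5).

\begin{thm}\label{MBT}
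The image of $\wp$ is $\Pi^s$, so that the sets $\Omega_\pi=\wp^{-1}(\pi)$,
$\pi\in\Pi^s$, partition $\Omega$. For each $\pi\in\Pi^s$ choose any words
$w_\pi,y_\pi\in\Omega_\pi$.

{\rm(1)} The $E_{w_\pi}$ form an $R$-basis of $U_R^+$ and a $\bbq(v)$-basis
of $\bU^+$. The $e_{w_\pi}$ form a $\bbq$-basis of $\fU(\fn)$.

{\rm(2)} The products $F_{y_\lambda}K_{\mathbf a}E_{w_\mu}$, where
$\lambda,\mu\in\Pi^s$, $\mathbf a\in\bbz I$ and
$K_{\mathbf a}=\prod_iK_i^{a_i}$, form a $\bbq(v)$-basis of $\bU$.
\end{thm}

Part (2) is \cite[Thm 1.1]{DD}. Part (1) contains \cite[Thm 8.1, Cor.\ 8.2]{DD},
where the assertions about $U_R^+$ and $\fU(\fn)$ are made only for so-called
distinguished words. To translate the notation, regard $\pi\in\Pi$ as the
$n$-tuple of partitions whose $i$th diagram has one column of length $l$ for
each segment $[i;l]$ of $\pi$.

The proof in \cite{DD} extends Reineke's monoid of generic extensions
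\cite{Re} to the cyclic quiver and studies the degeneration order on nilpotent
representations. It reaches $\bU^+$ through Hall polynomials and Ringel's
presentation of the composition algebra. The later treatments that we know,
such as \cite{DDX} and \cite{DDF}, also work in the Hall algebra. Other
constructions, such as those of Lai and Luo \cite{LL} for modified quantum
affine $\mathfrak{gl}_n$ and of Shoji and Zhou \cite{SZ} for affine types,
concern particular monomial bases rather than arbitrary systems of
representatives.

Here the Hall algebra is replaced by tensor powers of the natural
representation, and the geometry by the recursion \eqref{min}. Several
ingredients are borrowed, and we prove them again where they are used. The
operators $\sigma_i$ and the procedure for undoing them in Lemma \ref{image}
come from \cite[\S\S3--4]{DD}, and Proposition \ref{greedy} is a combinatorial
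counterpart of a part of \cite[Thm 6.3]{DD}. The plan of combining
triangularity with a count at $v=1$ goes back to \cite{R93}. The numbers
$r_{i,l}$ below are the rank invariants used to describe orbit closures in
\cite{AF,Ke}. Lemma \ref{coef} is a form of the quantum shuffle formula (cf.\
\cite{Ro,Le}), and similar formulas for the action of the Chevalley generators
on multisegments appear in \cite[\S4]{LTV}. Our contribution is the
observation that \eqref{min} and positivity on tensor space suffice for the
theorem.

We introduce the rank order in \S2 and apply it to $\wp$ in \S3. Tensor space
is treated in \S4, and Theorem \ref{MBT} is proved in \S5. The final section
is not needed for the proof. It verifies that $\wp$ is the map defined in
\cite{DD} by generic extensions.

\medskip\noindent
{\bf Standard facts.} Besides the PBW theorem and Nakayama's lemma, we use two
textbook results.

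(A) (See \cite[Ch.\ 3]{L93}.) The algebra $\bU$ is a Hopf algebra with
$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $\Delta(K_i)=K_i\otimes K_i$. It
has an automorphism exchanging $E_i$ with $F_i$ and inverting $K_i$.
Multiplication $\bU^-\otimes\bU^0\otimes\bU^+\to\bU$ is bijective, where
$\bU^-$ is spanned by the $F_w$ and $\bU^0$ has the $K_{\mathbf a}$ as a basis.

(B) (The Serre presentation and loop realization of the classical affine Lie
algebra; see \cite[Thms 7.4 and 9.11]{K}.) Let $\epsilon_{ab}$ be the matrix
units. The assignment $e_i\mapsto\epsilon_{i,i+1}$ ($1\leq i<n$),
$e_n\mapsto t\epsilon_{n1}$ identifies $\fn$ with the Lie algebra of those
matrices in $\mathfrak{sl}_n(\bbq[t])$ which are strictly upper triangular at
$t=0$.

\section{Multisegments and the rank order}

For $\pi\in\Pi$, $i\in I$ and $l\geq0$, let $r_{i,l}(\pi)$ be the number of
occurrences of the letter $i$ in the segments of $\pi$ which are followed,
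within their segment, by at least $l$ more letters. We put
$r_{i,-1}(\pi)=\infty$. An occurrence of $i+1$ either begins its segment or is
immediately preceded by $i$. Hence, for $l\geq1$,
\begin{equation}\label{diff}
r_{i+1,l-1}(\pi)-r_{i,l}(\pi)
=\#\{\text{segments $[i+1;h]$ of $\pi$ with $h\geq l$}\},
\end{equation}
where segments are counted with multiplicity. In particular, the numbers
$r_{i,l}(\pi)$ determine $\pi$. We therefore obtain a partial order on $\Pi$,
the \emph{rank order}, by setting
$$\mu\leq\lambda\iff r_{i,l}(\mu)\leq r_{i,l}(\lambda)
\quad\text{for all }i\in I,\ l\geq0 .$$

An \emph{$i$-extension} of $\pi$ is a multisegment obtained from $\pi$ by
replacing one segment $[i+1;h]$ by $[i;h+1]$, or by adding the segment
$[i;1]$. We regard the second case as $h=0$. Let $h_j(\pi)$ be the greatest
length of a segment of $\pi$ beginning with $j$, or $0$ if there is none. Thus
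$\sigma_i\pi$ is the $i$-extension with the largest possible $h$, namely
$h=h_{i+1}(\pi)$.

\begin{lem}\label{mono}
We have $r_{j,l}(\sigma_i\pi)=r_{j,l}(\pi)$ for $j\neq i$, and
\begin{equation}\label{min}
r_{i,l}(\sigma_i\pi)=\min\{\,r_{i,l}(\pi)+1,\ r_{i+1,l-1}(\pi)\,\}
\qquad(l\geq0).
\end{equation}
Moreover, if $\mu\leq\pi$ and $\lambda$ is an $i$-extension of $\mu$, then
$\lambda\leq\sigma_i\mu\leq\sigma_i\pi$.
\end{lem}

\begin{proof}
An $i$-extension creates one new letter $i$, followed by exactly $h$ letters.
So it raises $r_{i,0},\dots,r_{i,h}$ by $1$ and leaves all other $r_{j,l}$
unchanged. This gives the first assertion, and also
$\lambda\leq\sigma_i\mu$. By \eqref{diff}, we have
$r_{i+1,l-1}(\pi)>r_{i,l}(\pi)$ if $l\leq h_{i+1}(\pi)$, and
$r_{i+1,l-1}(\pi)=r_{i,l}(\pi)$ otherwise. This proves \eqref{min}. The right
hand side of \eqref{min} is a non-decreasing function of the ranks, so
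$\sigma_i\mu\leq\sigma_i\pi$.
\end{proof}

\section{The map $\wp$}

Let $\pi$ consist of the segments $s_1,\dots,s_N$. A \emph{$\pi$-colouring} of
a word $w$ assigns one of the colours $1,\dots,N$ to each position of $w$, in
such a way that the letters of colour $k$, read from left to right, spell
$s_k$. If there is a $\pi$-colouring, we call $w$ a \emph{shuffle} of $\pi$.

\begin{prop}\label{greedy}
Every word $w$ is a shuffle of $\wp(w)$. If $w$ is a shuffle of $\lambda$,
then $\lambda\leq\wp(w)$.
\end{prop}

\begin{proof}
We use induction on the length of $w$, the case of the empty word being clear.
The first letter of a coloured word is the first letter of its colour. Hence
$iw$ is a shuffle of $\lambda$ if and only if $\lambda$ is an $i$-extension of
some $\mu$ of which $w$ is a shuffle. Taking $\mu=\wp(w)$ shows that $iw$ is a
shuffle of $\sigma_i\wp(w)=\wp(iw)$. Any such $\mu$ satisfies $\mu\leq\wp(w)$
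by induction, so $\lambda\leq\sigma_i\wp(w)=\wp(iw)$ by Lemma \ref{mono}.
\end{proof}

\begin{lem}\label{image}
The image of $\wp$ is $\Pi^s$.
\end{lem}

\begin{proof}
Let $\pi\in\Pi^s$, $i\in I$ and $h=h_{i+1}(\pi)$. The only segment of
$\sigma_i\pi$ that can be absent from $\pi$ is $[i;h+1]$, and $[i+1;h+1]$ does
not occur in $\sigma_i\pi$. So $\sigma_i\pi$ is separated, and
$\wp(\Omega)\subseteq\Pi^s$.

For the converse, by induction on the number of letters, it suffices to write
a nonempty $\pi\in\Pi^s$ as $\sigma_i\mu$ with $\mu\in\Pi^s$. Since $\pi$ is
separated, the numbers $h_j(\pi)$ are not all equal. So there is an $i$ with
$h_i(\pi)>h:=h_{i+1}(\pi)$. Take the least $l>h$ such that $[i;l]$ occurs in
$\pi$, and let $\mu$ be obtained by deleting the first letter of one copy of
$[i;l]$. Then $h_{i+1}(\mu)=l-1$, so $\sigma_i\mu=\pi$. If $l-1=h$, every
segment of $\mu$ occurs in $\pi$. If $l-1>h$, the only new segment is
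$[i+1;l-1]$, and $[i;l-1]$ does not occur in $\mu$, by the choice of $l$. In
both cases $\mu$ is separated.
\end{proof}

\section{Monomials on tensor space}

Let $V$ be the $\bbq(v)$-space with basis $x_a$ ($a\in\bbz$), and let $\bar a$
denote the class of $a$ in $I$. The natural representation of $\bU$ on $V$ is
given by
$$E_ix_a=\delta_{\bar a,i+1}\,x_{a-1},\qquad
F_ix_a=\delta_{\bar a,i}\,x_{a+1},\qquad
K_ix_a=v^{\delta_{\bar a,i}-\delta_{\bar a,i+1}}x_a .$$
The relations \eqref{rel} are immediate. For a word $w$ of length $l\geq1$ we
have
\begin{equation}\label{nat}
E_wx_{a+l}=\begin{cases}x_a&\text{if }w=[\bar a;l],\\
0&\text{otherwise.}\end{cases}
\end{equation}
None of the words in \eqref{serre} is a segment, so each term of \eqref{serre}
acts as zero. The same argument applies to the $F_i$. Thus $V$ is indeed a
$\bU$-module. By (A), so is $V^{\otimes N}$, with $E_i$ acting as
\begin{equation}\label{cop}
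\sum_{k=1}^NK_i^{\otimes(k-1)}\otimes E_i\otimes1^{\otimes(N-k)} .
\end{equation}

For each $\pi\in\Pi$, fix a list $[\bar a_1;l_1],\dots,[\bar a_N;l_N]$ of its
segments, with $1\leq a_k\leq n$. For $u\in\bU^+$, define
$$\lr{u,\pi}=\text{the coefficient of }x_{a_1}\otimes\cdots\otimes x_{a_N}
\text{ in }u\,(x_{a_1+l_1}\otimes\cdots\otimes x_{a_N+l_N}).$$
This is a linear form in $u$. For $\pi=\emptyset$ it is the counit.

\begin{lem}\label{coef}
The coefficient $\lr{E_w,\pi}$ is a sum of powers of $v$, one for each
$\pi$-colouring of $w$. In particular, it lies in $R$, it vanishes unless
$\pi\leq\wp(w)$, and it is a unit of $R$ if $\pi=\wp(w)$.
\end{lem}

\begin{proof}
Expand $E_w$ by means of \eqref{cop}. A term of the expansion is given by
choosing a tensor factor, that is, a colour $k\in\{1,\dots,N\}$, for each
position of $w$. Let $w_k$ be the subword of colour $k$. Each $K_i$ multiplies
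each $x_a$ by a power of $v$, so this term sends
$\bigotimes_kx_{a_k+l_k}$ to a power of $v$ times
$\bigotimes_kE_{w_k}x_{a_k+l_k}$. By \eqref{nat}, the latter tensor is zero or
a basis tensor, and it equals $\bigotimes_kx_{a_k}$ exactly when
$w_k=[\bar a_k;l_k]$ for all $k$. This proves the first assertion. A nonempty
sum of powers of $v$ is positive at $v=1$, and so is a unit of $R$. The rest
now follows from Proposition \ref{greedy}.
\end{proof}

\begin{example}
Let $n=2$. The map $\wp$ sends the words $112$, $211$, $121$ to
$\{12,1\}$, $\{21,1\}$, $\{121\}$, respectively. With the segments listed in
this order, the coefficients $\lr{E_w,\pi}$ are
$$\begin{array}{c|ccc}
&\{12,1\}&\{21,1\}&\{121\}\\ \hline
112&v+v^{-1}&0&0\\
211&0&v+v^{-1}&0\\
121&v&v^{-1}&1
\end{array}$$
\end{example}

\section{Proof of Theorem \ref{MBT}}

Let $\Pi^s_m$ be the set of separated multisegments with $m$ letters in all.
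We grade $\fn$ and $\fU(\fn)$ by giving each $e_i$ degree $1$.

\begin{lem}\label{count}
We have $\dim\fU(\fn)_m=|\Pi^s_m|$ for all $m\geq0$.
\end{lem}

\begin{proof}
Under the identification (B), the matrix $t^k\epsilon_{ab}$ has degree
$kn+b-a$. So, for $l\geq1$, the space $\fn_l$ has dimension $n$ if $n\nmid l$,
and $n-1$ if $n\mid l$. The PBW theorem gives
$$\sum_m\dim\fU(\fn)_m\,z^m=\prod_{l\geq1}\frac{1-z^{nl}}{(1-z^l)^n}.$$
The $l$th factor counts, by number of letters, the multisets of segments of
length $l$ in which not all $n$ such segments occur. Hence the product equals
$\sum_m|\Pi^s_m|z^m$.
\end{proof}

We now prove the theorem. Its first assertion is Lemma \ref{image}. Let
$A=\bigoplus_mA_m$ be the graded $R$-algebra with generators $E_i$ of degree
$1$ and relations \eqref{serre}. There is a natural surjection $A\to U^+_R$,
through which we view the forms $\lr{-,\pi}$ as $R$-valued forms on $A$.
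Setting $v=1$ in \eqref{serre} gives $A/(v-1)A=\fU(\fn)$.

Fix $m$ and put $p=|\Pi_m^s|$. The module $A_m$ is finitely generated over the
local ring $R$. By Lemma \ref{count} and Nakayama's lemma, there is a
surjection $\psi:R^p\to A_m$. Consider also the map
$$\phi:A_m\longrightarrow R^p,\qquad
u\longmapsto\bigl(\lr{u,\pi}\bigr)_{\pi\in\Pi^s_m}.$$
Order $\Pi_m^s$ by a total order refining the rank order. By Lemma \ref{coef},
the matrix $\bigl(\lr{E_{w_\lambda},\pi}\bigr)_{\lambda,\pi\in\Pi_m^s}$ is
triangular with units on the diagonal. So the vectors $\phi(E_{w_\lambda})$
form a basis of $R^p$. Then $\phi\psi$ is a surjective endomorphism of $R^p$,
and is therefore bijective. As $\psi$ is onto, $\phi$ is bijective, and the
$E_{w_\lambda}$ ($\lambda\in\Pi^s_m$) form a basis of $A_m$.

For $\pi\in\Pi_m^s$, the form $\lr{-,\pi}$ vanishes on $A_{m'}$ whenever
$m'\neq m$. So the injectivity of $\phi$ for every $m$ shows that an element
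of $A$ killed by all these forms is zero. The forms factor through $U_R^+$,
whence $A\cong U^+_R$. Thus the $E_{w_\pi}$ ($\pi\in\Pi^s$) form an $R$-basis
of $U_R^+$. Clearing denominators shows that they form a $\bbq(v)$-basis of
$\bU^+$, and reduction modulo $v-1$ shows that the $e_{w_\pi}$ form a basis of
$\fU(\fn)$. This proves (1).

Finally, apply (1) to the words $y_\pi$ and use the automorphism in (A). We
see that the $F_{y_\pi}$ form a basis of $\bU^-$. The triangular decomposition
now gives (2). \qed

\begin{rem}
No condition on the words is needed in (1) because a nonempty sum of powers of
$v$ cannot vanish at $v=1$. The same improvement could be drawn from the
positivity of Hall polynomials in \cite[Prop.\ 9.1]{DD}.
\end{rem}

\section{A comparison with generic extensions}

We close by checking that our partition of $\Omega$ is exactly that of
\cite{DD}. Let $k$ be an algebraically closed field. A nilpotent
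representation of the cyclic quiver is a finite-dimensional $k$-space
$M=\bigoplus_{j\in I}M_j$ with a nilpotent operator $f$ such that
$fM_j\subseteq M_{j+1}$. By the graded Jordan normal form, it is isomorphic to
$M(\pi)$ for a unique $\pi\in\Pi$. Here $M(\pi)$ has the letters of the
segments of $\pi$ as a basis, a letter $j$ lies in $M_j$, and $f$ sends each
letter to the next one in its segment and the last letter to $0$. The rank of
$f^l$ on $M(\pi)_j$ is $r_{j,l}(\pi)$. We write $r_{j,l}(M)$ for this rank for
any $M$, and $S_i$ for the one-dimensional representation at $i$.

The generic extension $S_i*M$ is the representation whose orbit has the
largest dimension among those having a submodule $M$ with quotient $S_i$. In
\cite{DD}, the class of a word $i_1\cdots i_m$ is labelled by the isomorphism
type of $S_{i_1}*(S_{i_2}*(\cdots*S_{i_m}))$. The agreement with our $\wp$
thus follows from the next statement, which is \cite[Prop.\ 3.7]{DD}. We
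deduce it from \eqref{min}.

\begin{prop}
For all $i\in I$ and $\pi\in\Pi$, we have $S_i*M(\pi)\cong M(\sigma_i\pi)$.
\end{prop}

\begin{proof}
Put $M=M(\pi)$. Every extension of $S_i$ by $M$ has the form
$L_z=M\oplus kx$, with $x$ in degree $i$ and $fx=z$ for some $z\in M_{i+1}$.
For $j\neq i$ we have $(L_z)_j=M_j$, so $r_{j,l}(L_z)=r_{j,l}(\pi)$. The space
$f^l(L_z)_i$ equals $f^lM_i+kf^lx$, and for $l\geq1$ it is contained in
$f^{l-1}M_{i+1}$. By Lemma \ref{mono}, it follows that
$$r_{j,l}(L_z)\leq r_{j,l}(\sigma_i\pi)\quad\text{for all }j,l.$$
Equality holds throughout when $z$ is the first letter of a longest segment
beginning with $i+1$, or $z=0$ if there is no such segment. Ranks are lower
semicontinuous, and only finitely many of them are nonzero. So equality holds
for all $z$ in a dense open subset of $M_{i+1}$, and for these $z$ we have
$L_z\cong M(\sigma_i\pi)$ by \eqref{diff}. Hence every $L_z$ lies in the
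closure of the orbit of $M(\sigma_i\pi)$. All other orbits in this closure
have smaller dimension.
\end{proof}

\end{document}
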